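# The Capacity Region of a Cognitive Erasure Network with User Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primary and a secondary transmitter–receiver pair share a broadcast packet erasure channel with public feedback. The secondary transmitter overhears the primary and may mix what it hears with its own data. Papadopoulos, Chatzidiamantis and Georgiadis studied this network when the primary transmitter neither codes nor overhears. Assuming that the secondary transmitter has the better link to the primary receiver, they found the capacity region in two cases and left a third open. We determine the capacity region of their model for all erasure statistics. In the open case, for independent nondegenerate links, it lies strictly between their inner and outer bounds. We then let the primary transmitter code arbitrarily and overhear the secondary, and we determine the capacity region of this network too, again for all erasure statistics. Each region is described by a small linear program and is achieved by linear codes over any finite field.

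## I. Introduction

A secondary user that relays overheard packets shortens the time for which the primary user occupies the channel, to the benefit of both [2]. Network coding adds to this gain, because one transmission can then serve both receivers [3], [4]. We determine how large the gain can be when the links are packet erasure channels with feedback.

The broadcast erasure channel with feedback was solved for two receivers in [5] and for three in [6], [7]. Two-receiver channels with several inputs or states were treated in [8]–[10]. These works use "premixing", which goes back to the poison and remedy packets of [11]: the sum of two unheard packets is sent first, and one of the two later helps both receivers. In [5]–[10] a single encoder knows all messages. Less is known when a second transmitter must learn packets by overhearing. For a source, a relay and two receivers, Han and Wang [12] gave numerically close inner and outer bounds for linear codes.

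The closest work to ours is that of Papadopoulos, Chatzidiamantis and Georgiadis [1]. Their primary transmitter sends only uncoded packets and does not hear the secondary. They assume that the secondary transmitter reaches the primary receiver at least as often as the primary transmitter does. Under this assumption they prove an outer bound, and show that it is tight in two of three parameter regimes. In the third they give an inner bound. We know of no later work that narrows the gap. Our contributions are as follows.

1. We find the capacity region of the model of [1], with no ordering assumption on the erasure probabilities (Theorem 1).
2. We remove both restrictions on the primary transmitter, and find the capacity region when both transmitters code arbitrarily and overhear each other (Theorem 2).
3. For independent nondegenerate links, we show that neither bound of [1] is tight anywhere in the open regime, and that coding at the primary transmitter always enlarges the capacity region (Corollary 3).

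Our algorithms build on the virtual queues of [5], the premixing of [8]–[10], and the randomized scheduling of [10]. Related mixing operations for a relay appear in [12]. The idea that a primary packet can unlock a mixture held by the secondary receiver is from [1]. The new ingredient in the algorithms is a rule that chooses which term of a mixture a reception counts as delivering. The converse starts from the entropy decomposition of [1] and adds the inequalities (5), (10) and (11) below.

Section II gives the model and Section III states the results. Section IV describes and analyzes the algorithms, and Section V concludes. The converses and the proof of Corollary 3 are in the Appendix.

## II. Notation, System Model and Channel Codes

### A. Notation

We write $[x]^+=\max\{x,0\}$ and $Z^t=(Z(1),\dots,Z(t))$. Braces and commas are usually dropped from sets in subscripts. A probability written as $0/0$ is taken to be $0$.

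The *mirror image* of a formula or rule is obtained by exchanging the indices $1\leftrightarrow2$ and $3\leftrightarrow4$ and the letters $p\leftrightarrow q$.

### B. System Model

The primary transmitter, node 1, has a message for node 3. The secondary transmitter, node 2, has a message for node 4. Packets are elements of an arbitrary finite field $\mathcal F$.

In slot $t$ one transmitter $\sigma(t)\in\{1,2\}$ sends a packet $X(t)$. It is received by the nodes in the set $Z(t)=Z_{\sigma(t)}(t)$ and erased elsewhere, where $Z_1(t)\subseteq\{2,3,4\}$ and $Z_2(t)\subseteq\{1,3,4\}$. The pairs $(Z_1(t),Z_2(t))$ are i.i.d. in time and independent of the messages. Within a slot, erasures may be arbitrarily dependent. After the slot, all nodes learn $Z(t)$.

Put
$$p_{\mathcal S}=\Pr(Z_1(t)\cap\mathcal S\ne\emptyset),\qquad q_{\mathcal S}=\Pr(Z_2(t)\cap\mathcal S\ne\emptyset),$$
$$\hat p_j=\Pr(Z_1(t)=\{j\}),\qquad \hat q_j=\Pr(Z_2(t)=\{j\}).$$
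In the notation of [1], $p_{\mathcal S}=1-\epsilon^1_{\mathcal S}$ and $q_{\mathcal S}=1-\epsilon^2_{\mathcal S}$. We assume only that $p_{23}>0$ and $q_{14}>0$. Otherwise one of the two rates is necessarily zero.

### C. Channel Codes and Channel Capacity

In a code of length $n$ and rates $(R_1,R_2)$, message $W_i$ consists of $\lceil nR_i\rceil$ packets. All packets are independent and uniform. The schedule $\sigma(t)$ is a function of $Z^{t-1}$. The packet $X(t)$ is an arbitrary function of $Z^{t-1}$, the sender's message, and the packets that the sender has received. Node $i+2$ estimates $W_i$ from $Z^n$ and its received packets.

The capacity region $\mathcal C$ is the closure of the set of rate pairs for which the error probability can be made to tend to zero.

The model of [1], which we call the *restricted model*, has two further conditions:

- $q_1=0$, so node 1 never hears node 2.
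- Node 1 always sends a single packet of $W_1$, whose index is a function of $Z^{t-1}$.

We denote its capacity region by $\mathcal C_{\rm u}$.

## III. Main Results

For a pair of nonnegative rates, put
$$\nu_1=R_1/p_{234},\qquad \nu_2=R_2/q_{134}.$$
This is the fraction of time that each transmitter must spend before all its packets have been heard by some other node.

**Theorem 1.** *In the restricted model, $(R_1,R_2)\in\mathcal C_{\rm u}$ if and only if there are $G,S,U,F\ge0$ such that, with $\tau=1-R_1/p_{23}-G-S-U$,*
$$R_2\le q_4\tau,\tag{1}$$
$$R_1\le p_3\,(R_1/p_{23}+G+S)+q_3(\tau-\nu_2),\tag{2}$$
$$R_1\le p_{34}(\nu_1+G)+q_{34}F,\tag{3}$$
$$R_2\le p_4(S+U)+q_4(\tau-F),\tag{4}$$
$$p_{34}S\le q_4F,\qquad F\le\tau.\tag{5}$$

*Proof.* Achievability is shown in Section IV and the converse in Appendix C. ∎

To compare with [1], put $r_{\mathcal S}=p_{\mathcal S}/q_{\mathcal S}$ and $M=(R_1-p_{34}\nu_1)/q_{34}$. Dividing (3) by $q_{34}$ and (4) by $q_4$, and adding, gives
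$$M+R_2/q_4\le\tau+r_{34}G+r_4(S+U).\tag{6}$$
The outer bound $\mathcal R_{\rm out}$ of [1, Theorem 2], proved there for $p_3\le q_3$, consists of (1), (2) and (6). The regime left open in [1, Theorem 4] is $r_4>\max\{1,r_{34}\}$. We write $\mathcal R_{\rm in}$ for the inner bound given in part 3 of that theorem.

What $\mathcal R_{\rm out}$ misses is (5). Node 2 can place at most $q_4F$ primary packets per slot in mixtures at node 4. An uncoded retransmission of such a packet is useful to both receivers only until one of them hears it, which takes $1/p_{34}$ slots on average.

The next theorem puts no restriction on node 1.

**Theorem 2.** *$(R_1,R_2)\in\mathcal C$ if and only if there are $\tau_i,G_i,F_i\ge0$, $i=1,2$, with*
$$\tau_1+\tau_2=1,\qquad \nu_i+G_i\le\tau_i,\qquad F_i\le\tau_i,$$
*that satisfy the following five inequalities and their mirror images:*
$$R_1\le p_{23}\tau_1,\tag{7}$$
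$$R_1\le p_3(\tau_1-F_1)+q_3(\tau_2-\nu_2-G_2),\tag{8}$$
$$0\le\Delta_1:=p_{34}(\nu_1+G_1)+q_{34}F_2-R_1,\tag{9}$$
$$\hat p_3G_1\le\Delta_1+p_{23}\tau_1-R_1,\tag{10}$$
$$\hat q_3F_2\le\Delta_1+q_{13}(\tau_2-\nu_2).\tag{11}$$

*Proof.* Achievability is shown in Section IV and the converse in Appendix B. ∎

The case $q_1=0$ is the network of [1] with a primary transmitter that may code. There one can take $F_1=G_2=0$, and the mirror images of (9)–(11) follow from the other conditions.

**Corollary 3.** *Let $q_1=0$, and let the other five links be erased independently, with probabilities in $(0,1)$.*

1. *If $p_3\le q_3$ and $r_4>\max\{1,r_{34}\}$, then $\mathcal R_{\rm in}\subsetneq\mathcal C_{\rm u}\subsetneq\mathcal R_{\rm out}$.*
2. *For all values of the five probabilities, $\mathcal C_{\rm u}\subsetneq\mathcal C$.*

*Proof.* See Appendix D. ∎

## IV. Transmission Algorithms

Algorithm 1 achieves the region of Theorem 2. Algorithm 2 is a variant with an uncoded primary transmitter, and achieves the region of Theorem 1. Both use the following bookkeeping.

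A *form* is a linear combination of message packets. All coefficients will be determined by the feedback and by shared random choices, which we fix at the end. Every node can therefore track them.

Let $K_j$ be the space spanned by node $j$'s own packets, if any, and the forms it has received. Each receiver $d\in\{3,4\}$ has a *list* $L_d$ of forms still owed to it. Initially this list holds the packets of its message. A form may occur in several entries. Put
$$E_d=K_d+\operatorname{span}(L_d).$$
This is what node $d$ will know once its list has been delivered. The algorithms never shrink $E_d$.

Entries carry *labels*:

- Label $i\in\{1,2\}$ certifies that the form lies in $K_i$.
- Label 4 on an entry of $L_3$ certifies that the form lies in $E_4$.
- Label 3 on an entry of $L_4$ certifies that the form lies in $E_3$.

Thus a receiver's label does not require that it already know the form.

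The queue $Q^d_{\mathcal S}$ holds the entries of $L_d$ with label set $\mathcal S$. Only the following queues occur:
$$L_3:\ Q^3_1,\ Q^3_{12},\ Q^3_{14},\ Q^3_{24},\ Q^3_{124};\qquad L_4:\ Q^4_2,\ Q^4_{12},\ Q^4_{23},\ Q^4_{13},\ Q^4_{123}.$$
Initially all entries are in $Q^3_1$ and $Q^4_2$. Whenever the head of an empty queue is requested, the zero form is first inserted in that queue. It is then treated like any other entry.

**Lemma 4.** *Let $v$ be an entry of $L_3$ with label 4, and let $w$ be an entry of $L_4$ with label 3. There is $y\in\{v,w,v+w\}$ such that replacing both entries by $y$ changes neither $E_3$ nor $E_4$.*

*Proof.* Both $v$ and $w$ lie in $E_3\cap E_4$. Let $E_3'$ and $E_4'$ be the spaces obtained by omitting the two entries. Each $E_d'$ has codimension at most one in $E_d$. If $w\notin E_3'$, take $y=w$. If $v\notin E_4'$, take $y=v$. Otherwise $v+w$ is congruent to $v$ modulo $E_3'$ and to $w$ modulo $E_4'$, so take $y=v+w$. ∎

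### A. Description of Algorithm 1

Each transmission is a sum of at most three terms. A receiver that hears it adds to its list any term that was meant only for the other receiver. It may then strike out any one term, since that term can be recovered from the others. The choice depends on who else heard the packet.

**Algorithm 1.** We describe a slot of node 1 with reception set $Z$. Slots of node 2 follow the mirror image of these rules.

1. *Transmit.* The slot is of one of two kinds.
   - In a *new* slot, $y$ is the head of $Q^3_1$.
   - In a *common* slot, the heads of $Q^3_{14}$ and $Q^4_{13}$ are both replaced by the form $y$ of Lemma 4.

   Node 1 sends $X=y+a_3+a_4$, where each $a_d$ is either the head of $Q^d_{12}$ or absent. In a new slot $a_3$ is always absent.

2. *Copy.* For each receiver $d\in Z$, any term drawn only from the other receiver's list is copied into $L_d$. For $d=3$ this term is $a_4$. For $d=4$ it is $a_3$, or the $y$ of a new slot. The copy keeps the transmitter labels and gets the label of the other receiver.

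3. *Delete.* Each receiver $d\in Z$ removes one entry from $L_d$. If $a_d$ is absent, it removes $y$. If $a_d$ is present, it removes
   - $a_d$, when $2\in Z$;
   - $y$, when $Z=\{3,4\}$;
   - $y$ with probability $\theta_{1d}$ and $a_d$ otherwise, when $Z=\{d\}$.

4. *Relabel.* If $2\in Z$, the remaining entries of $y$ get label 2. For each receiver $d\in Z$, the remaining entries of the terms of $X$ in the other receiver's list get label $d$.

The probabilities $\theta_{id}$ are design parameters. There are also *transfers*, which take no slot. In a transfer, the head of $Q^3_{124}$ or $Q^4_{123}$ loses one specified label.

These rules are consistent. Every term of $X$ has label 1, so node 1 can compute $X$. After Step 2, a receiver $d\in Z$ has $X$ in $K_d$ and all terms of $X$ in $L_d$. Hence Step 3 does not shrink $E_d$, and all the terms lie in $E_d$. Node 2 knows $a_3$ and $a_4$, so it learns $y$ if it hears $X$. All new labels are therefore valid, and they stay valid because no $K_i$ or $E_d$ ever shrinks.

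### B. Description of Algorithm 2

Let $q_1=0$. Suppose that node 2 sends $y+a_3$ and node 4 hears it. Under Algorithm 1, $a_3$ then ends up in both lists with all labels, whether or not node 3 heard the packet. So node 1 can serve both receivers by sending $a_3$ uncoded. In the scheme of [1] this happens only when node 3 misses the mixture.

**Algorithm 2.** There is one more queue, $T$. Each of its elements is a pair of equal entries, one from each list.

1. Node 2 follows Algorithm 1, with $a_4$ always absent. When node 4 hears a packet containing $a_3$, the two resulting entries of $a_3$ are put in $T$ with probability $\kappa$. Otherwise they go to $Q^3_{124}$ and $Q^4_{123}$ as before.

2. Node 1 may send the head of $Q^3_1$, $Q^3_{14}$, $Q^3_{12}$ or $Q^4_{13}$ alone. The entry is deleted if the receiver to which it is owed hears it. Otherwise it gains the labels of the nodes that heard it.

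3. Node 1 may send the head of $T$. If node 3 or node 4 hears it, the pair leaves $T$. Each receiver that heard it deletes its own entry, and a remaining entry goes to $Q^3_{124}$ or $Q^4_{123}$.

4. Transfers are as in Algorithm 1.

No entry ever gains label 1 by overhearing, and Lemma 4 is applied only to entries without label 1. Hence every entry with label 1 is a single packet of $W_1$ or zero. In place of zero, node 1 sends any packet of $W_1$, and the other nodes discard it. Algorithm 2 thus obeys the restricted model.

### C. Performance Analysis

We give each kind of transmission and transfer a nonnegative *frequency*. The frequencies of the transmissions sum to 1. If $\phi$ is the sum of all frequencies, we run $N=\lfloor n\phi\rfloor$ steps. Each step performs an independently drawn action, with probability proportional to its frequency.

Apart from inserted zeros, the change in the length of a queue during a step depends only on the action, the reception set and the coin tosses of that step. Ignoring inserted zeros, define the *surplus* of a queue as
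$$\sum_{\text{actions}}(\text{frequency})\times(\text{expected decrease in its length})\;-\;(\text{initial load}).$$
The initial load is $R_1$ for $Q^3_1$, $R_2$ for $Q^4_2$, and zero for the other queues. The surplus of a list is the sum over its queues, with $T$ counted in both lists.

**Proposition 5.** *Suppose that, without transfers,*

- *$Q^3_1$, $Q^4_2$ and (in Algorithm 2) $T$ have zero surplus;*
- *every queue with two labels has nonnegative surplus;*
- *both lists have nonnegative surplus.*

*Then $(R_1,R_2)$ lies in $\mathcal C$ in the case of Algorithm 1, and in $\mathcal C_{\rm u}$ in the case of Algorithm 2.*

*Proof.* Give the transfer into each two-label queue a frequency equal to that queue's surplus. Then $Q^3_{124}$ and $Q^4_{123}$ have the surpluses of their lists, and all other queues have surplus zero. So every surplus is nonnegative.

Fix a queue, with initial length $\ell$. Let $\Sigma_k$ be the sum of its first $k$ changes, ignoring inserted zeros. The changes are i.i.d. and bounded. Their mean $\mu$ satisfies $\mu\le0$ and $\ell+N\mu\le O(1)$. A zero is inserted only when the queue is empty. By considering the last insertion, if there is one, we see that the final length is at most
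$$\max\Big\{\ell+\Sigma_N,\ 1+\max_{0\le k\le N}(\Sigma_N-\Sigma_k)\Big\}.$$
By Kolmogorov's inequality, $\max_k|\Sigma_k-k\mu|\le n^{2/3}$ with probability tending to one. Hence, with probability tending to one, both lists end with $o(n)$ entries after $n+o(n)$ slots.

The space $E_3$ contains all packets of $W_1$, and $\dim(E_3/K_3)\le|L_3|$. So node 3 can decode once it obtains a suitable set of at most $|L_3|$ packets of $W_1$. Only a reception at node 3 shortens $L_3$, so the third hypothesis gives $p_3+q_3>0$ when $R_1>0$. Since $p_{23}>0$, either $p_3>0$ or $p_2q_3>0$. The missing packets can therefore be delivered by uncoded retransmission, directly or through node 2, in $o(n)$ slots with probability tending to one. The mirror argument applies to node 4.

Stop after $(1+\delta)n$ slots, and fix the shared random choices at values that minimize the error probability. This gives deterministic codes that achieve $(R_1,R_2)/(1+2\delta)$. Now let $\delta\to0$. ∎

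**Achievability in Theorem 2.** Node $i$ uses new slots with frequency $\nu_i$ and common slots with frequency $\tau_i-\nu_i$. Node 1 includes $a_3$ in a common slot with probability $G_1/(\tau_1-\nu_1)$. Independently, it includes $a_4$ in any slot with probability $F_1/\tau_1$. Node 2 does the mirror image. Thus $a_3$ is sent with frequency $G_1$ by node 1 and with frequency $F_2$ by node 2.

Put $\gamma_1=\theta_{13}\hat p_3G_1$ and $\gamma_2=\theta_{23}\hat q_3F_2$. These are the frequencies with which node 3 alone hears a packet containing $a_3$ and deletes $y$. The surpluses in $L_3$, without transfers, are as follows.

1. $Q^3_1$ has surplus $p_{234}\nu_1-R_1=0$.

2. An entry joins $Q^3_{12}$ when a new slot of node 1 has $Z=\{2\}$, which has frequency $(p_{234}-p_{34})\nu_1$. The term $a_3$ leaves whenever node 3 or node 4 hears it, unless node 3 alone hears it and deletes $y$. The surplus is
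$$\Delta_1-\gamma_1-\gamma_2.\tag{12}$$

3. An entry joins $Q^3_{14}$ when a new slot of node 1 has $Z=\{4\}$, which has frequency $(p_{234}-p_{23})\nu_1$. In a common slot of node 1, the head leaves whenever node 2 or node 3 hears it, unless node 3 alone hears it and deletes $a_3$. The surplus is
$$p_{23}\tau_1-R_1-\hat p_3G_1+\gamma_1.\tag{13}$$

4. In a common slot of node 2, the head of $Q^3_{24}$ leaves whenever node 1 or node 3 hears it, unless node 3 alone hears it and deletes $a_3$. In a new slot of node 2, a copy of $y$ remains in $Q^3_{24}$ exactly when this same exception occurs. The surplus is
$$q_{13}(\tau_2-\nu_2)-\hat q_3F_2+\gamma_2.\tag{14}$$

5. No entry leaves $Q^3_{124}$, so its surplus is at most zero.

6. Each reception at node 3 deletes one entry of $L_3$. It also adds one exactly when $a_4$ is present or the slot is a new slot of node 2. These two cases are disjoint. So the surplus of $L_3$ is the right side of (8) minus $R_1$, which is nonnegative.

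Choose $\theta_{13}$ and $\theta_{23}$ so that
$$\gamma_1=[\hat p_3G_1-(p_{23}\tau_1-R_1)]^+,\qquad \gamma_2=[\hat q_3F_2-q_{13}(\tau_2-\nu_2)]^+.$$
This is possible by (7) and $\nu_2\le\tau_2$, and it makes (13) and (14) nonnegative.

If at most one $\gamma_i$ is positive, then (12) is nonnegative by (9), (10) or (11). If both are positive, then (13) and (14) vanish. By items 1 and 5, (12) is then at least the surplus of $L_3$, and so is again nonnegative.

The surpluses in $L_4$ do not depend on $\theta_{13}$ or $\theta_{23}$. They are handled in the same way through $\theta_{24}$ and $\theta_{14}$. Proposition 5 now applies. ∎

**Achievability in Theorem 1.** Node 2 acts as above with $\tau_2=\tau$, $G_2=0$, $F_2=F$ and the same choice of $\gamma_2$. This is possible because $\nu_2\le\tau$ by (1) and $F\le\tau$ by (5). Take $\kappa=p_{34}S/(q_4F)$, which is at most 1 by (5). Node 1 serves its queues with the following frequencies.

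| Queue | $Q^3_1$ | $Q^3_{14}$ | $Q^3_{12}$ | $T$ | $Q^4_{13}$ |
|---|---|---|---|---|---|
| Frequency | $\nu_1$ | $R_1/p_{23}-\nu_1$ | $G$ | $S$ | $U$ |

Counting as before, $Q^3_1$, $Q^3_{14}$, $Q^4_2$ and $T$ have zero surplus. The surpluses of $L_3$ and $L_4$ are the slacks in (2) and (4). The queue $Q^4_{23}$ has surplus $q_4\tau-R_2\ge0$. The queues $Q^4_{12}$ and $Q^4_{13}$ have no arrivals. The surplus of $Q^3_{24}$ is (14), which is nonnegative.

It remains to check $Q^3_{12}$. If $\gamma_2=0$, its surplus is the slack in (3). If $\gamma_2>0$, then (14) vanishes. No other queue of $L_3$ then has positive surplus, so the surplus of $Q^3_{12}$ is at least that of $L_3$. In both cases Proposition 5 applies. ∎

## V. Conclusion and Further Work

We have determined the capacity region of the cognitive network of [1] for all erasure statistics. We have done the same for the network in which both transmitters code and overhear each other. Linear codes over any finite field suffice in both cases.

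A natural next step is to give each transmitter a message for each receiver, which would include the relay problem of [12]. Networks with more than two pairs are another direction.

## Appendix

### A. Preliminary Results

The regions in Theorems 1 and 2 are projections of polyhedra, hence closed. It therefore suffices to consider a sequence of codes that achieves $(R_1,R_2)$. Logarithms are to base $|\mathcal F|$.

An *observation* $O$ is specified by two families of reception sets, one for each transmitter. It consists of the packets $X(t)$ for which $Z(t)$ belongs to the family of $\sigma(t)$. Let $p(O)$ and $q(O)$ be the probabilities of the two families, and let $O^t$ be the part of $O$ in the first $t$ slots. The packets received by node $j$ form an observation $Y_j$. Juxtaposition denotes union.

For $V$ equal to $W_1$, $W_2$ or nothing, define
$$\bar H(O|V)=\lim\frac1nH(O^n\mid V,Z^n),\qquad \tau_i=\lim\frac1n\sum_t\Pr(\sigma(t)=i),$$
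$$h_i(O|V)=\lim\frac1n\sum_t\Pr(\sigma(t)=i)\,H\big(X(t)\mid O^{t-1},V,Z^{t-1},\sigma(t)=i\big).$$
Other entropies $\bar H$ and mutual informations $\bar I$ are likewise conditioned on $Z^n$ and normalized. Only finitely many bounded sequences occur below, so we pass to a subsequence along which they all converge.

The following lemma is a version of [1, Lemmas 7 and 8].

**Lemma 6.**

1. $\bar H(O|V)=p(O)\,h_1(O|V)+q(O)\,h_2(O|V)$.
2. *We have $0\le h_i(O|V)\le\tau_i$, and enlarging $O$ does not increase $h_i(O|V)$. If $O\supseteq Y_i$, then $h_i(O|W_i)=0$.*
3. *If $O\supseteq Y_3$, then $\bar H(O|W_2)=\bar H(O)-\bar H(O|W_1)=R_1$. The mirror image also holds.*

*Proof.* The feedback is independent of the messages. Given $Z^{t-1}$, all packets up to slot $t$ are functions of the messages. By the chain rule, $H(O^n|V,Z^n=z^n)$ is therefore the sum of
$$H(X(t)\mid O^{t-1},V,Z^{t-1}=z^{t-1})$$
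over the observed slots $t$. Given $z^{t-1}$, slot $t$ is observed with probability $p(O)$ or $q(O)$, according to the sender. Averaging gives part 1.

Part 2 holds because conditioning does not increase entropy, and node $i$ computes its packets from $W_i$, its past receptions and the feedback.

The two expressions in part 3 are $\bar I(W_1;O|W_2)$ and $\bar I(W_1;O)$. Both equal $R_1$ by Fano's inequality. ∎

### B. Converse for Theorem 2

By Lemma 6, $R_1=\bar H(Y_2Y_3Y_4|W_2)=p_{234}\,h_1(Y_2Y_3Y_4|W_2)$, and similarly for $Y_2Y_3$. Hence
$$h_1(Y_2Y_3Y_4|W_2)=\nu_1,\qquad h_1(Y_2Y_3|W_2)=R_1/p_{23}.\tag{15}$$
Define
$$G_1=h_1(Y_4|W_2)-\nu_1,\qquad F_2=h_2(Y_4|W_2),$$
and define $G_2$ and $F_1$ by the mirror images. By (15) and Lemma 6, these variables lie in the required ranges. By symmetry it suffices to prove (7)–(11).

*Inequalities (7)–(9).* The second identity in (15) gives (7). Next,
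$$R_1=\bar H(Y_3)-\bar H(Y_3|W_1)\le p_3\big(h_1(Y_3)-F_1\big)+q_3(\tau_2-\nu_2-G_2),\tag{16}$$
which gives (8). Finally,
$$R_1=\bar H(Y_3Y_4|W_2)\le p_{34}(\nu_1+G_1)+q_{34}F_2,$$
which is (9).

*Inequality (10).* Let $A$ consist of the packets of node 1 with $Z(t)=\{3\}$, and let $B$ be the rest of $Y_3$. Lemma 6 and (15) give
$$\begin{aligned}
\bar H(Y_2B|W_2)&\le(p_{23}-\hat p_3)\tau_1,\\
\bar H(Y_4B|W_2)&\le(p_{34}-\hat p_3)(\nu_1+G_1)+q_{34}F_2=R_1+\Delta_1-\hat p_3(\nu_1+G_1),\\
\bar H(Y_2Y_4B|W_2)&\ge(p_{234}-\hat p_3)\nu_1=R_1-\hat p_3\nu_1,\\
\bar H(B|W_2)&\ge\bar H(Y_3|W_2)-\bar H(A)\ge R_1-\hat p_3\tau_1.
\end{aligned}$$
By submodularity of entropy, the sum of the first two left sides is at least the sum of the last two. Comparing the right sides gives (10).

*Inequality (11).* Now let $A$ consist of the packets of node 2 with $Z(t)=\{3\}$, and let $B$ be the rest of $Y_3$. Since the messages are independent,
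$$\bar I(W_1;B)\le\bar I(W_1;Y_4B|W_2)=\bar H(Y_4B|W_2)\le R_1+\Delta_1-\hat q_3F_2.$$
Also, by Lemma 6 and the mirror image of (15),
$$\begin{aligned}
\bar I(W_1;A|B)&\le\bar H(A)-\bar H(A|Y_1B,W_1)\\
&=\bar H(A)-\bar H(Y_1Y_3|W_1)+\bar H(Y_1B|W_1)\\
&\le\hat q_3\tau_2-q_{13}\nu_2+(q_{13}-\hat q_3)\tau_2\\
&=q_{13}(\tau_2-\nu_2).
\end{aligned}$$
The two mutual informations sum to $\bar I(W_1;Y_3)=R_1$. This gives (11). ∎

### C. Converse for Theorem 1

The results of Appendix B apply to the restricted model. Say that a slot of node 1 has *type* $\mathcal D\subseteq\{2,3,4\}$ if $\mathcal D$ is the set of nodes that received the same packet from node 1 in earlier slots. The type is determined by the past feedback.

Let $t_{\mathcal D}$ be the limiting expected fraction of slots of type $\mathcal D$. Let $G_0\le t_{\{2\}}$ be the contribution of slots of type $\{2\}$ to $h_1(Y_4|W_2)$. Put
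$$G=G_0+t_{\{2,4\}},\qquad S=t_{\{2\}}-G_0,\qquad U=\sum_{\mathcal D\ni3}t_{\mathcal D},\qquad F=F_2.$$

Condition a packet of type $\mathcal D$ on the feedback and on the past receptions of a set $\mathcal S$ of nodes, with or without $W_2$. If $\mathcal D$ meets $\mathcal S$, its entropy is 0. If $\mathcal D$ misses $\mathcal S\cup\{2\}$, its entropy is 1, because those receptions are then functions of $W_2$ and of other packets of $W_1$.

By (15), it follows that $t_\emptyset=\nu_1$ and $t_\emptyset+t_{\{4\}}=R_1/p_{23}$. Thus the $\tau$ of Theorem 1 equals $\tau_2$, and $F\le\tau$.

*Inequalities (1) and (2).* Inequality (1) is the mirror image of (7). Inequality (2) follows from (16), because $h_1(Y_3)\le\tau_1-U$ and $F_1,G_2\ge0$.

*Inequality (4).* Only types $\{2\}$ and $\{2,3\}$ contribute to $h_1(Y_4)-h_1(Y_4|W_2)$. They contribute at most $S$ and $U$ respectively. Hence
$$R_2=\bar H(Y_4)-\bar H(Y_4|W_2)\le p_4(S+U)+q_4(\tau-F).$$

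*Inequalities (3) and (5).* Let $B$ consist of the packets of node 1 that are received by node 3 or node 4. Only types $\emptyset$ and $\{2\}$ contribute to $h_1(BY_4|W_2)$, so
$$h_1(Y_3Y_4|W_2)\le h_1(BY_4|W_2)\le\nu_1+G_0.$$
Together with $R_1=\bar H(Y_3Y_4|W_2)$, this gives (3).

The observation $B$ contains only uncoded packets, so $h_1(B|W_2)=t_\emptyset+t_{\{2\}}=\nu_1+G_0+S$. Therefore
$$p_{34}(\nu_1+G_0+S)=\bar H(B|W_2)\le\bar H(BY_4|W_2)\le p_{34}(\nu_1+G_0)+q_4F.$$
This is the first inequality of (5). ∎

### D. Proof of Corollary 3

The hypotheses give
$$p_{34}>p_4,\qquad p_{234}>p_{23},\qquad q_4<q_{34}<q_3+q_4.$$
Put $m=R_1(p_{23}-p_3)/p_{23}$. Since $q_{34}M=R_1\hat p_2/p_{234}$, we have $m\ge q_{34}M>0$ whenever $R_1>0$.

*Part 1.* The two inclusions are in [1]. We show that they are strict. For $\xi\in(0,1]$ put
$$G=0,\qquad S=\xi M/r_4,\qquad U=(1-\xi)M/r_4,\qquad \tau=R_2/q_4.$$
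Choose the ratio $R_2/R_1$ so that (2) is an equality, that is,
$$q_3\tau\,(q_{34}-q_4)/q_{34}=m-p_3S.\tag{17}$$
The right side is positive because $p_3\le q_3\le q_{34}$ and $r_4>1$. Scale the rates so that $R_1/p_{23}+S+U+\tau=1$. The resulting rate pair $P_\xi$ lies in $\mathcal R_{\rm out}$.

Let $(G',S',U',\tau')$ be any solution of (1), (2) and (6) at $P_\xi$. Then $\tau'\ge\tau$, and
$$(\tau'-\tau)+G'+S'+U'=M/r_4,\qquad(\tau'-\tau)+r_{34}G'+r_4(S'+U')\ge M.$$
Since $r_4>\max\{1,r_{34}\}$, these relations and (2) force
$$\tau'=\tau,\qquad G'=0,\qquad S'+U'=M/r_4,\qquad S'\ge S.\tag{18}$$

Take $\xi=1$. Then $U'=0$ and $S'>0$. Inequality (4) would give $q_4F\le p_4S'<p_{34}S'$, contrary to (5). So $P_1\notin\mathcal C_{\rm u}$.

Now take $\xi=p_4/p_{34}$ and $F=M$. Then (1)–(4) are equalities, and $p_{34}S=q_4F$. The right side of (17) is at least $(q_{34}-q_4)M$, so $\tau\ge M=F$. Hence $P_\xi\in\mathcal C_{\rm u}$.

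In our notation, the inequalities defining $\mathcal R_{\rm in}$ include (2), (6) and
$$r_{34}G'+r_4(S'+U')\le M,\qquad (q_{34}-q_3)G'+q_{34}S'\le(q_{34}-q_3)\,q_{34}M/p_{34}.$$
The first of these, with (6), implies (1), so (18) applies. The second gives
$$S'\le(q_{34}-q_3)M/p_{34}<q_4M/p_{34}=S,$$
contrary to (18). So $P_\xi\notin\mathcal R_{\rm in}$.

*Part 2.* Let $c=\max\{1,r_{34},r_4\}$. By (1) and (6), every point of $\mathcal C_{\rm u}$ satisfies
$$R_1/p_{23}+R_2/q_4+M/c\le1.\tag{19}$$
For small $R_1>0$ put
$$M'=[M-r_4(R_1/p_{23}-\nu_1)]^+<M.$$
Choose $u_1,u_2,u_3\ge0$ with $u_1+r_{34}u_2+r_4u_3=M'$ and $u_1+u_2+u_3=M'/c$. In Theorem 2 take $F_1=G_2=0$ and
$$G_1=u_2,\qquad F_2=M-r_{34}u_2,\qquad\tau_1=R_1/p_{23}+u_2+u_3,\qquad\tau_2=R_2/q_4+u_1,$$
with $R_2$ chosen so that $\tau_1+\tau_2=1$.

Then $\Delta_1=0$, and (7) and the mirror images of (7) and (8) hold by construction. Inequality (10) holds because $\hat p_3\le p_{23}$. As $R_1\to0$, we have $F_2\to0$, $\tau_2\to1$ and $\tau_2-\nu_2\to1-q_4/q_{34}>0$. So (8), (11) and $F_2\le\tau_2$ hold for small $R_1$.

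This rate pair lies in $\mathcal C$. It violates (19), because $M'<M$. ∎

## References

[1] A. Papadopoulos, N. D. Chatzidiamantis and L. Georgiadis, "Capacity and algorithms for a cognitive network with primary-secondary user cooperation," arXiv:1907.03444, 2019.

[2] O. Simeone, Y. Bar-Ness and U. Spagnolini, "Stable throughput of cognitive radios with and without relaying capability," *IEEE Trans. Commun.*, 2007.

[3] N. Li, L. K. Rasmussen and M. Xiao, "Cooperative communication using network coding," arXiv:1511.08745, 2015.

[4] A. Papadopoulos, N. D. Chatzidiamantis and L. Georgiadis, "Network coding techniques in cooperative cognitive networks," arXiv:1808.00263, 2018.

[5] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback – capacity and algorithms," *Proc. NetCod*, 2009.

[6] C.-C. Wang, "On the capacity of 1-to-K broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, 2012; arXiv:1010.2436.

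[7] M. Gatzianas, L. Georgiadis and L. Tassiulas, "Multiuser broadcast erasure channel with feedback – capacity and algorithms," *IEEE Trans. Inf. Theory*, 2013; arXiv:1009.1254.

[8] C.-C. Wang and J. Han, "The capacity region of two-receiver multiple-input broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, 2014.

[9] W.-C. Kuo and C.-C. Wang, "Robust and optimal opportunistic scheduling for downlink 2-flow network coding with varying channel quality and rate adaptation," arXiv:1410.1851, 2014.

[10] M. Heindlmaier and S. Saeedi Bidokhti, "Capacity regions of two-receiver broadcast erasure channels with feedback and memory," arXiv:1612.01487, 2016.

[11] D. Traskov, N. Ratnakar, D. S. Lun, R. Koetter and M. Médard, "Network coding for multiple unicasts: an approach based on linear optimization," *Proc. IEEE ISIT*, 2006.

[12] J. Han and C.-C. Wang, "Linear network coding capacity region of the smart repeater with broadcast erasure channels," arXiv:1605.01331, 2016.
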